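\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{A one-page proof of Croot's theorem on the large\\
Fourier coefficients of progression-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:\F_p^n\to[0,1]$ have mean $\theta$, and let $\sigma_j$ be the size of
its $j$th largest normalized Fourier coefficient. Croot proved that, in a
suitable range of $\theta$ and $j$, the support of $f$ contains a three-term
arithmetic progression whenever $\sigma_j<\theta^{j^{1/2+\delta}}$. We give a
one-page proof, based on the fact that the trace of a matrix is at most its
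rank times its norm. The proof works in every abelian group of odd order. It
replaces the exponent $j^{1/2+\delta}$ by $4+2\log_2 j$, and so also proves
both conjectures in Croot's paper.
\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of order $N$, and let $\E$ denote the average over
$G$. For $\varphi:G\to\C$ and a character $\chi$, put
$\hat\varphi(\chi)=\E_x\,\varphi(x)\overline{\chi(x)}$. Throughout,
$f:G\to[0,1]$, and
\[
\theta=\E_x f(x),\qquad \Lambda(f)=\E_{x,d}\,f(x)f(x+d)f(x+2d).
\]
List the characters as $\chi_1,\dots,\chi_N$ so that the numbers
$\sigma_i=|\hat f(\chi_i)|$ satisfy
\[
\theta=\sigma_1\ge\sigma_2\ge\dots\ge\sigma_N,
\]
and set $\sigma_{N+1}=0$. The terms with $d=0$ contribute at most $\theta/N$
to $\Lambda(f)$. So if $\Lambda(f)>\theta/N$, the support of $f$ contains a
progression $x,x+d,x+2d$ with $d\ne0$. A set with no such progression is
\emph{progression-free}.

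\subsection*{Previous results}

The following is the main theorem of \cite{C}. In the notation of that paper,
$F=N$ and $|\hat f(a_j)|=N\sigma_j$.

\begin{thmA}[Croot]
For every $\delta>0$ and prime $p$ there is $J_0=J_0(\delta,p)$ such that the
following holds in $G=\F_p^n$ for all sufficiently large $n$. If
$\theta>N^{-1/9}$ and $\sigma_j<\theta^{j^{1/2+\delta}}$ for some integer $j$
with $J_0<j<N^{1/8}$, then $\Lambda(f)>\theta/N$.
\end{thmA}

Croot's proof combines Meshulam's theorem \cite{M}, a random subspace
argument, a lemma on the additive structure of the large spectrum, and a
two-branch iteration with eight invariants. He suggested that a much simpler
proof should exist. He also made two conjectures: for odd $p$ and
$\theta>N^{-c}$, the support of $f$ should still contain a progression if the
exponent $j^{1/2+\delta}$ is lowered to $j^\delta$ (Conjecture~1), or even to
$c'\log j$ (Conjecture~2). Here $c,c'>0$ are absolute constants. His related
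results in \cite{C1,C2} assume a bound on the whole tail
$\sum_{i>k}\sigma_i^2$, rather than on a single coefficient.

We know of no published simplification. The shortest route we know through
existing results uses the theorem of Ellenberg and Gijswijt \cite{EG}, proved
by the method of Croot, Lev and Pach \cite{CLP}. If the support of $f$ is
progression-free and $n$ is large, that theorem gives $\theta\le N^{-c_p}$
with $c_p>0$. For $j$ large in terms of $p$, the hypothesis of Theorem~A, or
of either conjecture, then forces $N\sigma_j<\theta^2/32$, and
\cite[Proposition~2]{C} produces a progression. This route needs both the
polynomial method and Croot's random subspace argument. A density bound alone
cannot suffice: for $p>2^9$ and large $n$, there are progression-free subsets
of $\F_p^n$ of density at least $2^{-n}>N^{-1/9}$ (see \cite{EHPS}).

\subsection*{What is new}

We replace all of these tools by one inequality, which to our knowledge is new.

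\begin{theorem}\label{ineq}
If $N$ is odd, then for every $1\le k\le N$,
\[
\theta^2\ \le\ \sigma_1^2+\dots+\sigma_k^2\ \le\
k\Bigl(\sigma_{k+1}+\sqrt{\Lambda(f)}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{main}
Let $N$ be odd and $\theta\ge N^{-1/8}$. If $\sigma_j<\theta^{4+2\log_2 j}$
for some integer $j$ with $2\le j\le N^{1/8}$, then $\Lambda(f)>1/N$.
\end{theorem}

Together with the trivial case $p=2$, this gives Theorem~A with $J_0=512$, for
all $p$ and $n$, and even with $\delta=0$. It also gives both conjectures,
with constants independent of $p$. The proofs use only orthogonality of
characters and elementary linear algebra, and involve no iteration.

Two known ideas lie behind the argument. The first is that on a
progression-free set, a matrix that records progressions is diagonal, and this
can be played against a rank bound. This comes from \cite{CLP,EG}, where the
rank bound is supplied by polynomials over a finite ring or field. We get it
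by truncating the Fourier series of $f$. The second is the standard device of
bounding rank from below by means of the trace; see Alon \cite{A}. The case
$k=1$ of Theorem~\ref{ineq} is a form of Roth's observation \cite{R} that a
set with few progressions has a large nontrivial Fourier coefficient.

\section{The proof}

Write $\|A\|$ for the Euclidean operator norm of a complex square matrix $A$.
We use two facts:
\begin{equation}\label{facts}
|\tr A|\le\rank(A)\,\|A\|,\qquad \|A\|^2\le\sum_{x,y}|A(x,y)|^2 .
\end{equation}
For the first, compute the trace in an orthonormal basis whose first
$\rank(A)$ vectors span the image of $A$. The second is the Cauchy--Schwarz
inequality applied to each row.

\begin{proof}[Proof of Theorem~\ref{ineq}]
For $\varphi:G\to\C$, define matrices indexed by $G\times G$ by
\[
C_\varphi(x,y)=\frac1N\,\varphi(2x-y),\qquad
M_\varphi(x,y)=\sqrt{f(x)}\;C_\varphi(x,y)\,\sqrt{f(y)} .
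\]
Substituting $z=2x-y$ shows that $C_\varphi\chi=\hat\varphi(\chi)\chi^2$ for
each character $\chi$. The characters form an orthogonal basis of vectors of
equal length, and $\chi\mapsto\chi^2$ permutes them because $N$ is odd. Hence
the rank of $C_\varphi$ is the number of nonzero $\hat\varphi(\chi)$, and its
norm is $\max_\chi|\hat\varphi(\chi)|$. We obtain $M_\varphi$ by multiplying
$C_\varphi$ on both sides by a diagonal matrix with entries in $[0,1]$, which
increases neither rank nor norm. So the truncated Fourier series
$g=\sum_{i\le k}\hat f(\chi_i)\chi_i$ satisfies
\begin{equation}\label{trunc}
\rank M_g\le k,\qquad \|M_f-M_g\|=\|M_{f-g}\|\le\sigma_{k+1}.
\end{equation}
Since $f$ is real, $\tr M_g=\E_x f(x)g(x)=\sum_{i\le k}|\hat f(\chi_i)|^2$.
By \eqref{facts} and \eqref{trunc},
\begin{equation}\label{key}
\theta^2\le\sigma_1^2+\dots+\sigma_k^2=\tr M_g\le k\|M_g\|
\le k\bigl(\sigma_{k+1}+\|M_f\|\bigr).
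\end{equation}
Finally, $y,\,x,\,2x-y$ is the progression with first term $y$ and difference
$x-y$. So \eqref{facts} and $f^2\le f$ give
\[
\|M_f\|^2\le\E_{x,y}\,f(y)f(x)f(2x-y)^2\le\Lambda(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Lambda(f)\le1/N$. Since $abc\ge a+b+c-2$ for $a,b,c\in[0,1]$,
and $N\ge j^8\ge256$, we have $3\theta-2\le\Lambda(f)\le1/256$. Thus
$\theta<0.7$, and so $\theta^2<1/2$. Also,
\[
\sqrt{\Lambda(f)}\le N^{-1/2}\le\frac{\theta^2}{j^2}\le\frac{\theta^2}{2j}.
\]
Theorem~\ref{ineq} with $k=j-1$ now gives
\[
\sigma_j\ \ge\ \frac{\theta^2}{j-1}-\sqrt{\Lambda(f)}\ \ge\ \frac{\theta^2}{2j}
\ =\ \theta^2\Bigl(\frac12\Bigr)^{1+\log_2 j}\ \ge\ \theta^{4+2\log_2 j},
\]
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Take $J_0=512$. For $j\ge512$ we have $4+2\log_2 j\le j^{1/2}$, and hence
$\theta^{j^{1/2+\delta}}\le\theta^{4+2\log_2 j}$. If $p$ is odd,
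Theorem~\ref{main} gives $\Lambda(f)>1/N\ge\theta/N$. If $p=2$, then $x+2d=x$,
so $\Lambda(f)=\theta\,\E f^2\ge\theta^3>\theta/N$.
\end{proof}

\section{Further consequences}

Nothing in this section is needed for Theorem~A. We assume that $N$ is odd.

\paragraph{The two conjectures.}
For every $j\ge2$ we have $4+2\log_2 j\le6\log_2 j\le9\ln j$. So
Theorem~\ref{main} proves Conjecture~2 of \cite{C} with $c=1/8$, $c'=9$ and
$J_0=1$. Conjecture~1 follows, since $9\ln j\le j^\delta$ once $j$ is large in
terms of $\delta$.

\paragraph{Counting progressions from the large spectrum.}
In an intentionally informal conjecture, Croot \cite[Section~1]{C1} asked for
a lower bound on $\Lambda(f)$ in terms of only the density, a threshold
$\varepsilon$, and the number $k$ of characters with
$|\hat f(\chi)|>\varepsilon$. Since $\sigma_{k+1}\le\varepsilon$,
Theorem~\ref{ineq} gives such a bound:
\[
\Lambda(f)\ge\Bigl(\frac{\theta^2}{k}-\varepsilon\Bigr)^2
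\qquad\text{whenever } k\ge1 \text{ and } k\varepsilon\le\theta^2 .
\]

\paragraph{Sets of any density.}
For indicator functions, no density hypothesis is needed, and the index can be
as large as the size of the set.

\begin{proposition}
If $S\subseteq G$ is progression-free and $f=1_S$, then
$\sigma_{k+1}\ge\theta^2/(2k)$ for all $1\le k<|S|$.
\end{proposition}

\begin{proof}
Here $M_f$ is $1/N$ times the orthogonal projection onto the functions
supported on $S$. Since $\rank M_g\le k<|S|$, some unit vector $v$ supported
on $S$ has $M_gv=0$. By \eqref{trunc},
\[
\|M_f\|=1/N=\|(M_f-M_g)v\|\le\sigma_{k+1}.
\]
Now \eqref{key} gives $\theta^2\le2k\sigma_{k+1}$.
\end{proof}

Parseval's identity gives $\sigma_{k+1}\le(\theta/k)^{1/2}$ for every $f$. So
this lower bound is best possible apart from the constant and the exponents of
$\theta$ and $k$.

\end{document}
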